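\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\mC{{\mathfrak C}}

\begin{document}
\title{A short proof of the improbability of vortex collapses\\ for the Euler and quasi-geostrophic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of two theorems of Godard-Cadillac on point-vortices in the plane. The first states that the trajectories converge at a collapse if no cluster of vortices is neutral. The second states that almost no initial datum leads to a collapse if no proper sub-cluster is neutral. We obtain the first by choosing a sequence of times along which the vortices form as many clusters as possible. The second then follows from the Liouville theorem and the formula for the area of an annulus. The kernel is neither regularized nor estimated near the origin, so both results hold however singular it is.
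\end{abstract}

\section{Introduction}

\subsection{Collapses in the Euler and quasi-geostrophic models}
Point-vortices describe the sharply concentrated solutions of
\begin{equation}\tag{SQG}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp(-\Delta)^{-s}\omega\qquad\text{in }\RR^2.
\end{equation}
This is the Euler equation for $s=1$ and a surface quasi-geostrophic equation for $0<s<1$. Point-vortices can collide in finite time~\cite{Aref,NS}, so the best general statement one can hope for is global existence for almost every initial datum.

For $s=1$, Marchioro and Pulvirenti~\cite[Chap.\,4]{MP} proved this when no nonempty family of intensities has sum zero, by a method that goes back to D\"urr and Pulvirenti~\cite{DP}. Geldhauser and Romito~\cite{GR} treated $1/2<s<1$. Godard-Cadillac~\cite{GC} covered every $s\in(0,1]$ and allowed the total intensity to vanish. He also showed that, under the hypothesis of~\cite{MP}, Euler trajectories converge at a collapse. Donati and Godard-Cadillac~\cite{DGC} strengthened this convergence to a sharp H\"older estimate, valid in the quasi-geostrophic case too, by an inductive construction of clusters.

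The proof of improbability in~\cite{GC} extends the scheme of~\cite{MP,GR}. An induction on the number of vortices bounds their mutual distances, uniformly with respect to the singularity of the kernel. One then passes to relative coordinates, regularizes the kernel, and estimates the mean growth of a functional that is large near collisions. Finally, one compares the regularized dynamics with the true one. The proof below needs none of these steps. We look at a single trajectory of the true system just before its collapse, and show that it lies in a very thin set.

\subsection{The point-vortex system}
Fix $N\geq2$ and intensities $a_1,\dots,a_N\in\RR\setminus\{0\}$. The positions $x_i(t)\in\RR^2$ obey
\begin{equation}\label{eq:vortex}
\frac{d}{dt}x_i=\sum_{k\neq i}a_k\,K(x_i-x_k),\qquad K(x):=G'(|x|)\,\frac{x^\perp}{|x|}.
\end{equation}
Throughout the article, the only assumption on the profile $G$ is
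\begin{equation}\label{eq:G}
G\in\cC^2\big((0,+\infty)\big)\qquad\text{and}\qquad\sup_{r\geq1}|G'(r)|<+\infty.
\end{equation}
It holds for the profiles $G_s$ associated with (SQG), which are multiples of $\log(1/r)$ for $s=1$ and of $r^{2s-2}$ for $0<s<1$. The kernel $K$ is odd, divergence-free, orthogonal to $x$, and bounded on $\{|x|\geq\delta\}$ for each $\delta>0$.

Initial data $X=(x_1,\dots,x_N)\in\RR^{2N}$ consist of distinct points, which excludes only a null set. We write $S^tX=(x_1(t),\dots,x_N(t))$, $0\leq t<T_X$, for the maximal solution.

\begin{definition}
The \emph{set of collapses} is $\mC:=\{X:T_X<+\infty\}$.
\end{definition}

The velocities stay bounded as long as the mutual distances stay away from $0$. Hence every $X\in\mC$ collapses in the usual sense:
\begin{equation}\label{eq:collapse}
\liminf_{t\to T_X^-}\;\min_{i\neq j}|x_i(t)-x_j(t)|=0.
\end{equation}
The vector field in~\eqref{eq:vortex} is $\cC^1$ and divergence-free. By the Liouville theorem, $S^t$ is a diffeomorphism from the open set $\{T_X>t\}$ onto its image that preserves the Lebesgue measure $\cL^{2N}$. Thus, for every Borel set $V$ and every $t\geq0$,
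\begin{equation}\label{eq:liouville}
\cL^{2N}\big\{X:\ T_X>t,\ S^tX\in V\big\}\leq\cL^{2N}(V).
\end{equation}

To a nonempty set $P\subseteq\{1,\dots,N\}$ we attach the quantities
\[
a_P:=\sum_{i\in P}a_i,\qquad M_P:=\sum_{i\in P}a_i\,x_i,\qquad C_P:=\sum_{i,j\in P}a_i\,a_j\,|x_i-x_j|^2,
\]
and we drop the subscript when $P=\{1,\dots,N\}$. It is classical that $M$ and $C$ are conserved. The same computation, recalled in Section~\ref{sec:identities}, shows that $M_P$ and $C_P$ are affected only by the vortices outside $P$. Namely, with $f_i:=\sum_{k\notin P}a_kK(x_i-x_k)$,
\begin{align}
\frac{d}{dt}M_P&=\sum_{i\in P}a_i\,f_i,\label{eq:M}\\
\frac{d}{dt}C_P&=4\sum_{i,j\in P}a_i\,a_j\,(x_i-x_j)\cdot f_i.\label{eq:C}
\end{align}

\section{Main results}
Both results are stated under the \emph{non-neutral sub-clusters hypothesis} of~\cite{GC}:
\begin{equation}\label{eq:H}
a_P\neq0\qquad\text{for every nonempty }P\subsetneq\{1,\dots,N\}.
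\end{equation}
The \emph{non-neutral clusters hypothesis} of~\cite{MP} is~\eqref{eq:H} together with $a\neq0$.

\subsection{Convergence of the trajectories}

\begin{theorem}[Convergence at a collapse]\label{thm:convergence}
Assume~\eqref{eq:G} and~\eqref{eq:H}, and let $X\in\mC$. If $a\neq0$ or $M(X)\neq0$, then every $x_i(t)$ has a limit in $\RR^2$ as $t\to T_X^-$.
\end{theorem}

For $G=G_1$ and $a\neq0$ this is~\cite[Theorem 2.4]{GC}. For $G=G_s$ and $a\neq0$ it is contained in~\cite[Theorem 1.1]{DGC}.

\subsection{Improbability of collapses}

\begin{theorem}[Improbability of collapses]\label{thm:improbability}
Assume~\eqref{eq:G} and~\eqref{eq:H}. Then $\cL^{2N}(\mC)=0$.
\end{theorem}

For $G=G_s$ with $s\in(0,1]$ this is~\cite[Theorem 2.7]{GC}. The estimate behind that result is of order $\varepsilon^{2s}$ for small $s$, where $\varepsilon$ is the regularization scale, and so it degenerates when $|K(x)|$ is as large as $|x|^{-3}$. Theorem~\ref{thm:improbability} has no such threshold: it applies even to $G(r)=e^{1/r}$.

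Our argument is qualitative, and does not recover the uniform bounds of~\cite{GC} or the H\"older exponent of~\cite{DGC}. Nor does it settle~\cite[Conjecture 2.6]{GC}, according to which~\eqref{eq:H} can be dropped from Theorem~\ref{thm:improbability} for $G=G_s$.

\section{Outlines of the proofs}
We deduce the two theorems from three lemmas, which are proved in Section~\ref{sec:proofs}.

\subsection{Outline of the proof for Theorem~\ref{thm:convergence}}

\begin{lemma}[Convergence or total collapse]\label{lem:dichotomy}
Assume~\eqref{eq:H} and let $X\in\mC$. As $t\to T_X^-$, either $S^tX$ converges in $\RR^{2N}$, or $x_i(t)-x_j(t)\to0$ for all $i,j$.
\end{lemma}

As in~\cite{MP,GC,DGC}, the underlying fact is that the center of vorticity of an isolated cluster moves at bounded speed. We replace the inductions of these works by one extremal choice of a limiting cluster decomposition. A choice of this kind appears in the proof of von Zeipel's theorem in celestial mechanics, see~\cite{McG}.

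In the second case of the lemma, the conservation of $M$ gives, for every $i$,
\[
a\,x_i(t)=M(X)+\sum_{j=1}^Na_j\big(x_i(t)-x_j(t)\big)\longrightarrow M(X).
\]
If $a\neq0$, then $x_i(t)\to M(X)/a$. If $a=0$, then $M(X)=0$, which is the excluded case. This proves Theorem~\ref{thm:convergence}.\qed

\subsection{Outline of the proof for Theorem~\ref{thm:improbability}}
A classical necessary condition for all the vortices to collapse together is $C=0$, see~\cite{Aref,NS}. It confines the initial datum to a hypersurface. An approximate form of this condition survives when only some of the vortices collapse.

\begin{lemma}[Collapse constraint for a cluster]\label{lem:constraint}
Let $X\in\mC$ be such that $S^tX$ converges as $t\to T_X^-$. Then there is a set $P$ with $\#P\geq2$ such that
\begin{equation}\label{eq:o}
C_P(S^tX)=o(T_X-t)\qquad\text{as }t\to T_X^-.
\end{equation}
\end{lemma}

\begin{lemma}[The constraint is improbable]\label{lem:null}
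Let $\#P\geq2$. The set of $X\in\mC$ whose trajectory is bounded and satisfies~\eqref{eq:o} has Lebesgue measure $0$.
\end{lemma}

To prove Lemma~\ref{lem:null}, we observe the system at the times $k/n$. There are $O(n)$ observations, and the last one before the collapse finds the system in a set of measure $o(1/n)$. Playing the volume of a set against the time spent in it is an idea that we take from Saari's work on gravitational collisions~\cite{Saari} and from Aizenman~\cite{Aiz}. Recent improbability proofs for the $n$-body problem can be found in~\cite{FK,DQ}.

The set $\{M=0\}$ is a proper linear subspace of $\RR^{2N}$, hence a null set. If $X\in\mC$ lies outside it, its trajectory converges by Theorem~\ref{thm:convergence}, and in particular is bounded. By Lemma~\ref{lem:constraint}, $X$ then belongs to one of the finitely many null sets of Lemma~\ref{lem:null}. This proves Theorem~\ref{thm:improbability}.\qed

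\section{Technical proofs}\label{sec:proofs}

\subsection{Proof of the identities~\eqref{eq:M} and~\eqref{eq:C}}\label{sec:identities}
For $i\in P$ we have $\nabla_{x_i}C_P=4a_iw_i$, where $w_i:=\sum_{j\in P}a_j(x_i-x_j)$. Since $K$ is odd, the interaction of two vortices $i,k\in P$ contributes nothing to $\frac{d}{dt}M_P$, and its contribution to $\frac{d}{dt}C_P$ is
\[
4a_ia_k\,(w_i-w_k)\cdot K(x_i-x_k)=4a_ia_k\,a_P\,(x_i-x_k)\cdot K(x_i-x_k)=0.
\]
The remaining terms are the right-hand sides of~\eqref{eq:M} and~\eqref{eq:C}.\qed

\subsection{Proof of Lemma~\ref{lem:dichotomy}}
Call a sequence $t_n\to T_X^-$ \emph{regular} if each distance $|x_i(t_n)-x_j(t_n)|$ has a limit in $[0,+\infty]$. Its \emph{clusters} are the classes of the equivalence relation $x_i(t_n)-x_j(t_n)\to0$. Every sequence tending to $T_X^-$ has a regular subsequence. Fix a regular sequence $(t_n)$ with the \emph{largest possible number of clusters}.

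If this number is $1$, all the distances tend to $0$ along every regular sequence, hence as $t\to T_X^-$. This is the second case of the lemma.

Otherwise, each cluster $P$ is a proper subset, so $a_P\neq0$ by~\eqref{eq:H}. Choose $\delta>0$ such that vortices of different clusters are at least $3\delta$ apart at all the times $t_n$. Suppose that $S^tX$ does not converge. By the Cauchy criterion and continuity, there is $r\in(0,\delta]$ such that, for every $n$, there is a first time $t_n'\in(t_n,T_X)$ at which
\begin{equation}\label{eq:r}
\max_i|u_i^n|=r,\qquad\text{where }u_i^n:=x_i(t_n')-x_i(t_n).
\end{equation}
After an extraction, $(t_n')$ is regular as well. During $[t_n,t_n']$, vortices of different clusters remain at least $\delta$ apart. This has two consequences for each cluster $P$ of $(t_n)$.
\begin{itemize}
\item The clusters of $(t_n')$ refine those of $(t_n)$, so by maximality they are the same. Hence $u_i^n-u_j^n\to0$ for all $i,j\in P$.
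\item By~\eqref{eq:M}, $\frac{d}{dt}M_P$ is bounded on $[t_n,t_n']$, uniformly in $n$. Since $t_n'-t_n\to0$, we get $\sum_{j\in P}a_ju_j^n\to0$.
\end{itemize}
Therefore, for $i\in P$,
\[
a_P\,u_i^n=\sum_{j\in P}a_j\,(u_i^n-u_j^n)+\sum_{j\in P}a_j\,u_j^n\longrightarrow0.
\]
Thus $u_i^n\to0$ for every $i$, which contradicts~\eqref{eq:r}.\qed

\subsection{Proof of Lemma~\ref{lem:constraint}}
By~\eqref{eq:collapse}, at least two vortices have the same limit. Let $P$ be the set of all the vortices with that limit. For $i,j\in P$ we have $x_i-x_j\to0$, while $f_i$ stays bounded because the vortices outside $P$ converge to other points. Hence $C_P\to0$ and, by~\eqref{eq:C}, $\frac{d}{dt}C_P\to0$. Integrating from $t$ to $T_X$ gives~\eqref{eq:o}.\qed

\subsection{Proof of Lemma~\ref{lem:null}}
Let $R\geq1$ be an integer and let $\cB_R\subset\RR^2$ be the closed disc of center $0$ and radius $R$. By countable union, it suffices to treat the set $E$ of those $X$ that satisfy~\eqref{eq:o}, have $T_X\leq R$, and have their trajectory in $\cB_R^N$.

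\medskip
\textbf{Step 1.} Fix $i\in P$ such that $b:=a_{P\setminus\{i\}}\neq0$. (Under~\eqref{eq:H} any $i$ will do. In general, if there were no such $i$, all the $a_i$ with $i\in P$ would equal $a_P$, giving $b=(\#P-1)a_i\neq0$.) Completing the square,
\[
C_P=2a_i\,b\,|x_i-z|^2+\gamma,
\]
where $z\in\RR^2$ and $\gamma\in\RR$ depend only on the positions other than $x_i$. When these are fixed, the condition $|C_P|\leq h$ confines $|x_i-z|^2$ to an interval of length $h/|a_ib|$. It therefore confines $x_i$ to an annulus or a disc, possibly empty, of area at most $\pi h/|a_ib|$. By the Fubini theorem, for all $h>0$,
\begin{equation}\label{eq:volume}
\cL^{2N}\big\{Y\in\cB_R^N:|C_P(Y)|\leq h\big\}\leq\kappa\,h,\qquad\kappa:=\frac{\pi\,(\pi R^2)^{N-1}}{|a_i\,b|}.
\end{equation}

\textbf{Step 2.} Fix $\eta>0$. For $n\geq1$, set
\[
V_n:=\Big\{Y\in\cB_R^N:|C_P(Y)|\leq\frac{\eta}{n}\Big\},\qquad
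U_n:=\bigcup_{k=0}^{Rn-1}\Big\{X:\ T_X>\frac kn,\ S^{k/n}X\in V_n\Big\}.
\]
By~\eqref{eq:liouville} and~\eqref{eq:volume}, $\cL^{2N}(U_n)\leq Rn\cdot\kappa\eta/n=R\kappa\eta$.

Let $X\in E$ and let $k$ be the largest integer with $k/n<T_X$. Then $0\leq k\leq Rn-1$ and $T_X-k/n\leq1/n$, so~\eqref{eq:o} gives $S^{k/n}X\in V_n$ once $n$ is large. Thus $E\subseteq\liminf_nU_n$, and by the Fatou lemma this last set has measure at most $R\kappa\eta$. Since $\eta$ is arbitrary, $E$ is a null set.\qed

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman. A sufficient condition for the avoidance of sets by measure preserving flows in $\RR^n$. \emph{Duke Math. J.} 45 (1978), 809--813.

\bibitem{Aref} H.~Aref. Motion of three vortices. \emph{Phys. Fluids} 22 (1979), 393--400.

\bibitem{DGC} M.~Donati and L.~Godard-Cadillac. H\"older regularity for collapses of point-vortices. \emph{Nonlinearity} 36 (2023). arXiv:2111.14230.

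\bibitem{DQ} N.~Duignan and M.~Quaschner. Blow-up, asymptotics, and improbability of collision singularities in the $n$-body problem. Preprint (2026). arXiv:2609.00793.

\bibitem{DP} D.~D\"urr and M.~Pulvirenti. On the vortex flow in bounded domains. \emph{Comm. Math. Phys.} 85 (1982), 265--273.

\bibitem{FK} S.~Fleischer and A.~Knauf. Improbability of collisions in $n$-body systems. \emph{Arch. Ration. Mech. Anal.} 234 (2019). arXiv:1802.08564.

\bibitem{GR} C.~Geldhauser and M.~Romito. Point vortices for inviscid generalized surface quasi-geostrophic models. \emph{Discrete Contin. Dyn. Syst. Ser. B} 25 (2020). arXiv:1812.05166.

\bibitem{GC} L.~Godard-Cadillac. Vortex collapses for the Euler and quasi-geostrophic models. \emph{Discrete Contin. Dyn. Syst.} 42 (2022). arXiv:2101.11258.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti. \emph{Mathematical Theory of Incompressible Nonviscous Fluids}. Applied Mathematical Sciences 96, Springer, 1994.

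\bibitem{McG} R.~McGehee. Von Zeipel's theorem on singularities in celestial mechanics. \emph{Exposition. Math.} 4 (1986), 335--345.

\bibitem{NS} E.~A.~Novikov and Yu.~B.~Sedov. Vortex collapse. \emph{Sov. Phys. JETP} 50 (1979), 297--301.

\bibitem{Saari} D.~G.~Saari. Improbability of collisions in Newtonian gravitational systems. \emph{Trans. Amer. Math. Soc.} 162 (1971), 267--271; erratum, 168 (1972), 521; part II, 181 (1973), 351--368.

\end{thebibliography}
\end{document}
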